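\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Polynomial Gaussian Bounds for Resilient Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel (2017) proved that the expected product of $\ell$ resilient functions of correlated inputs exceeds its Gaussian maximum by at most $\eps$. In Fourier terms, his theorem needs the coefficients on exponentially many levels to be doubly exponentially small in $1/\eps$.

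We show that, for means bounded away from $0$ and $1$, polynomially small coefficients on $O(\log(1/\eps))$ levels suffice. If every input is correlated with at least one other input, then a number of levels independent of $\eps$ suffices. Both bounds on the number of levels have the optimal order. For arbitrary means we obtain a quasi-polynomial bound on the coefficients, and we reduce the size of the coalitions in Mossel's theorem from exponential to polynomial.
\end{abstract}

\section{Introduction}

A Gaussian bound compares the correlation of functions on a discrete product space with the largest correlation attainable in Gaussian space. The Majority is Stablest Theorem~\cite{MOO} and its extension to several functions~\cite{M10} give such bounds for functions of low influence. Mossel~\cite{M17} showed that resilience is enough. This paper asks how much resilience is needed. We first fix the setting and recall his theorem.

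Let $\Omega$ be finite and let $\cP$ be a distribution on $\Omega^\ell$, $\ell\ge2$. Denote its marginals by $\pi_1,\dots,\pi_\ell$ and their smallest non-zero atom by $\pi_*$. Let $X^{(1)},\dots,X^{(\ell)}\in\Omega^n$ be random vectors whose columns $(X^{(1)}_i,\dots,X^{(\ell)}_i)$ are independent with law $\cP$. Let $\rho(\cP)$ be the largest correlation between a function of one entry of a column and a function of the other entries. We assume throughout that $\rho(\cP)<1$. This holds, for example, when $\cP$ has full support. For $F=(f_1,\dots,f_\ell)$ with $f_j:\Omega^n\to[0,1]$, put
\[
\val F=\EE\prod_{j=1}^\ell f_j(X^{(j)}),\qquad \mu_j=\EE f_j(X^{(j)}).
\]

Let $\xi_i^{(j)}\in\bbR^{q_j}$ list the values at $X_i^{(j)}$ of an orthonormal basis of the mean zero functions in $L^2(\pi_j)$. Let $\Sigma$ be the covariance matrix of $(\xi_i^{(1)},\dots,\xi_i^{(\ell)})$. Let $(G_i^{(1)},\dots,G_i^{(\ell)})$, $i\ge1$, be centered Gaussian vectors with covariance $\Sigma$, independent of each other and of $X$. A \emph{Gaussian tuple} is a tuple $g$ of measurable functions $g_j:\bbR^{q_jN}\to[0,1]$, for some $N\geq 1$. Writing $G^{(j)}=(G^{(j)}_i)_{i\le N}$, set
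\[
\val g=\EE\prod_{j=1}^\ell g_j(G^{(j)}),\qquad
\Gamma(\mu)=\sup_{N,\,g}\{\val g:\ \EE g_j=\mu_j\text{ for all }j\}.
\]

\begin{definition}
A function $f$ is \emph{$(r,\alpha)$-resilient} if $|\EE[f\mid X_S=z]-\EE f|\le\alpha$ whenever $|S|\le r$ and $z$ has positive probability. With $f_j=\sum_S f_{j,S}$ the Efron--Stein decomposition, let
\[
\delta_r(F)=\max_j\ \max_{0<|S|\le r}\|f_{j,S}\|_2 .
\]
\end{definition}

On the uniform Boolean cube, $\|f_S\|_2=|\hat f(S)|$. If all the $f_j$ are $(r,\alpha)$-resilient then $\delta_r(F)\le\alpha$, because $f_S$ is an orthogonal projection of $\EE[f\mid X_S]-\EE f$. Conversely, the $f_j$ are always $(r,(2/\sqrt{\pi_*})^r\delta_r(F))$-resilient.

\begin{theorem}[Mossel~\cite{M17}]\label{thm:old}
For every $\eps\in(0,1/2]$ there is an $r=\exp(O_{\cP}(\eps^{-1}\log^2(1/\eps)))$ such that, if all the $f_j$ are $(r,\eps/4\ell)$-resilient, then
\begin{equation}\label{eq:goal}
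\val F\le\Gamma(\mu)+\eps .
\end{equation}
\end{theorem}

In terms of the largest Fourier coefficient $\delta=\delta_n(F)$, this gives an error of $(\log\log(1/\delta))^{-1+o(1)}$.

\subsection{Main Results}

Logarithms are to base $2$. Call an index $j\in[\ell]$ \emph{isolated} if, for each $k\ne j$, the variables $X^{(j)}_1$ and $X^{(k)}_1$ are independent.

\begin{theorem}\label{thm:main}
There is a constant $C=C(\cP)$ with the following property. Let $\eps,m\in(0,1/2]$, and let $F$ have means $\mu\in[m,1-m]^\ell$. Then \eqref{eq:goal} holds provided that
\[
\delta_r(F)\le\eps^{\,C\log(1/m)},\qquad\text{where } r=C\log(1/\eps).
\]
If no index is isolated, the same is true with $r=C\log(1/m)$, which does not depend on $\eps$.
\end{theorem}

In particular, $(r,\eps^{C\log(1/m)})$-resilience suffices. For fixed $\cP$ and $m$, the error is thus a power of the largest Fourier coefficient.

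The next theorem makes no assumption on the means. Its first part is Theorem~\ref{thm:old} with a polynomial value of $r$.

\begin{theorem}\label{thm:uniform}
There is a constant $C=C(\rho(\cP),\pi_*,\ell)$ such that, for $\eps\in(0,1/2]$, each of the following conditions implies \eqref{eq:goal}:
\begin{itemize}
\item[(a)] all the $f_j$ are $(\eps^{-C},\eps/2\ell)$-resilient;
\item[(b)] $\delta_r(F)\le\eps^{\,C\log(1/\eps)}$, where $r=C\log(1/\eps)$;
\item[(c)] all influences of all the $f_j$ are at most $\eps^C$.
\end{itemize}
\end{theorem}

We do not know whether the factor $\log(1/m)$ can be removed from the exponent in Theorem~\ref{thm:main}. Uniformly over all means, we prove only the quasi-polynomial bound (b).

\subsection{Three Examples}

The following examples show that the other features of Theorem~\ref{thm:main} are necessary. In all of them $\Omega=\{-1,1\}$ and $\cP$ has full support. Note that $\Gamma(\mu)=\prod_j\mu_j$ when $\cP$ is pairwise independent. Let $e_k(x)=\frac12(1+x_1\cdots x_k)$; this function is $(k-1,0)$-resilient under the uniform measure.

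\begin{itemize}
\item \emph{In general, order $\log(1/\eps)$ levels are needed.} Let $\cP(y)=\frac18(1+\frac12y_1y_2y_3)$ and $f_1=f_2=f_3=e_{r+1}$. Then $\delta_r(F)=0$, while $\val F-\Gamma(\mu)=2^{-r-4}$.

\item \emph{Without isolated indices, order $\min(\log(1/m),\log(1/\eps))$ levels are needed.} Let
\[
\cP(y)=\tfrac1{16}\big(1+\tfrac12y_1y_2y_3+\tfrac18y_4(y_1+y_2+y_3)\big).
\]
Take $f_1=f_2=f_3=e_{r+1}$ and $f_4\equiv1-m$, so that $\delta_r(F)=0$. The first three Gaussian vectors are independent, so $\Gamma(\mu)\le\frac18$. But $\val F=\frac18(1-m)(1+2^{-r-1})$, which exceeds $\frac18+\eps$ when $2^{-r-2}>m+8\eps$.

\item \emph{The exponent must depend on $\cP$.} Let $\cP_0$ on $\Omega^4$ give mass $\frac13$ to $(1,1,1,1)$ and mass $\frac19$ to each vector with exactly two minus signs. Its entries are pairwise independent, have mean $\frac13$, and have product $1$. Let $\cP=(1-\gamma)\cP_0+\gamma\pi^{\otimes4}$, where $\pi$ is the common marginal, and let every $f_j$ be $e_k$. The means lie in $[\frac12,\frac23]$, and $\delta_n(F)\le(8/9)^{k/2}$. Expanding the product gives $\val F-\Gamma(\mu)\ge\frac1{16}((1-\gamma)^k-81^{-k})$. Hence an error bound $O_{\cP}(\delta_n(F)^c)$ forces $c=O(\gamma)$.
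\end{itemize}

\subsection{Proof Ideas}

Think of $f_j$ as the strategy of player $j$. The aim is to convert the strategies into Gaussian ones with the same means. There are three steps.
\begin{itemize}
\item All coordinates outside a set $H$ of polynomial size are made Gaussian. The usual method applies noise of rate about $\eps$ and then clips a polynomial, at exponential cost. We instead obtain the bounded function by convex duality.
\item On $H$ we reveal each column except for one random entry. This makes the players' inputs on $H$ conditionally independent. The contribution of level $s$ to the resulting fluctuation of the means decays exponentially in $s$.
\item The entries that stay hidden act as private randomness. We show that a player who is not isolated always loses by randomizing. This loss outweighs the effect of all but boundedly many levels. The argument needs no description of the Gaussian optimizers.
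\end{itemize}

\subsection{Context and Related Work}

The closest earlier result is Theorem~\ref{thm:old}. For a single function it was found earlier by O'Donnell, Servedio, Tan and Wan; see Jones~\cite{Jon}, where the bounds are also doubly exponential. Resilience is used in~\cite{HHM} to bound $\val F$ from below.

Eldan, Mikulincer and Raghavendra~\cite{EMR} proved Majority is Stablest with error polynomial in the largest \emph{influence}, for one function on the Boolean cube. They asked whether their technique extends to the setting of~\cite{M10}. Theorem~\ref{thm:uniform}(c) gives a polynomial bound there by a different method. Austrin and Mossel~\cite{AM} obtained a bound linear in the largest Fourier coefficient, for low degree functions under pairwise independent distributions. Our Lemma~\ref{lem:isolated} is a variant of their theorem.

Several tools are borrowed. The Lindeberg arguments follow~\cite{MOO,M10}. Duality is a familiar way to produce bounded functions with prescribed low degree part; see for example~\cite{DFTWW}. Variables that make correlated inputs conditionally independent go back to Wyner~\cite{Wyn}, and the one we use appears in parallel repetition~\cite{DHVY}. Section~\ref{sec:gauss} is in the spirit of the robust forms of Borell's theorem~\cite{MN,Eld} and of second variation arguments such as~\cite{HT}. The vector field used there is the usual solution of Stein's equation.

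\subsection{Paper structure}

Section~\ref{sec:prelim} collects standard facts. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:inv}. Section~\ref{sec:gauss} contains the Gaussian estimates, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:arrow} gives consequences for voting.

\section{Preliminaries}\label{sec:prelim}

Let $\rho=\max(\rho(\cP),1/2)$. The letter $C$ and the notation $O(\cdot)$ stand for constants that depend only on $\cP$ and may change from line to line. In Section~\ref{sec:inv} they depend only on $\rho,\pi_*,\ell$. A superscript $(-j)$ refers to all players other than $j$. Mixing a function with the constant $0$ or $1$ shows that
\begin{equation}\label{eq:lip}
|\Gamma(\mu)-\Gamma(\nu)|\le\sum_j|\mu_j-\nu_j| .
\end{equation}
A linear function of $G_1^{(j)}$ has correlation at most $\rho$ with any linear function of $G_1^{(-j)}$. Since $\Sigma_{jj}=I$, the matrix $\Sigma$ is positive definite. The index $j$ is isolated exactly when $\Sigma_{jk}=0$ for all $k\ne j$.

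\subsection{Hybrid Spaces}

For $H\subseteq[n]$ let $W^{(j)}=(X^{(j)}_H,G^{(j)}_{[n]\setminus H})$. For functions $u_j$ of $W^{(j)}$, write $\val{u_1,\dots,u_\ell}=\EE\prod_ju_j$. A \emph{hybrid tuple} is a tuple of such functions with values in $[0,1]$.

The functions of $W^{(j)}$ have an orthonormal basis whose elements are products of a Hermite polynomial and at most one entry of each $\xi_i^{(j)}$, $i\in H$. Total degree in this basis defines the projections $u^{=s}$ and $u^{\le d}$. The influence $I_i(u)$ is the expected variance of $u$ when only coordinate $i$ is resampled. If $u$ has degree at most $d$, then $\sum_iI_i(u)\le d\|u\|_2^2$. Replacing $\xi_i^{(j)}$ by $G_i^{(j)}$ for all $i\notin H$ defines an isometry $\iota$ from functions of $X^{(j)}$ to functions of $W^{(j)}$.

We use hypercontractivity in the following form~\cite{MOO,OD}. If $u$ has degree at most $d$ in independent samples from $\pi_j$ and independent standard Gaussians, then
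\begin{equation}\label{eq:hyp}
\|u\|_{2\ell}\le C^d\|u\|_2 .
\end{equation}
We also use that, for any function $u$ of $W^{(j)}$,
\begin{equation}\label{eq:decay}
\big\|\EE[u\mid W^{(-j)}]\big\|_2^2\le\sum_s\rho^{2s}\|u^{=s}\|_2^2 .
\end{equation}
Indeed, $u\mapsto\EE[\EE[u\mid W^{(-j)}]\mid W^{(j)}]$ is a tensor product over the coordinates. A discrete factor has norm at most $\rho^2$ on mean zero functions. A Gaussian factor is, in a suitable basis, a product of Ornstein--Uhlenbeck operators with parameters at most $\rho^2$.

\subsection{Gaussian Facts}

Write $T_su(x)=\EE u(sx+\sqrt{1-s^2}\,Y)$, where $Y$ is standard Gaussian, and let $\Phi$ be the normal distribution function.
\begin{itemize}
\item[(G1)] Let $Y_1,\dots,Y_k$ be jointly Gaussian vectors, with any means and with joint covariance $\Sigma'\otimes I_N$, where $\Sigma'$ is positive definite. For $[0,1]$-valued $u_i$,
\[
\EE\prod_iu_i(Y_i)\ge\prod_i(\EE u_i(Y_i))^{C(\Sigma')}.
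\]
This follows by iterating Borell's reverse hypercontractive inequality~\cite{Bor82}. That inequality gives $\EE[uv]\ge(\EE u\,\EE v)^{1/(1-\rho')}$ for $[0,1]$-valued functions of two Gaussian vectors with canonical correlations at most $\rho'<1$.
\item[(G2)] If $u$ is $[0,1]$-valued and $Y$ is Gaussian with covariance at least $\eta^2I$, then $z\mapsto\EE u(z+Y)$ is $(1/\eta)$-Lipschitz.
\item[(G3)] Gaussian isoperimetry (see~\cite{Led}) has the following two consequences. If $p$ is $L$-Lipschitz on standard Gaussian space and $p^*:(0,1)\to\bbR$ is its decreasing rearrangement, then $p^*\circ\Phi$ is $L$-Lipschitz. Under any Gaussian measure with covariance at most $I$, we have $\EE|w-\EE w|\le2\EE|\nabla w|$.
\end{itemize}

\section{Invariance with Polynomial Error}\label{sec:inv}

\subsection{Making Most Coordinates Gaussian}

\begin{lemma}\label{lem:trunc}
For $\eps\in(0,1/2]$ there are integers $1\le d_1\le\dots\le d_\ell\le C\log(1/\eps)$ such that, for every $H$ and all functions $u_j$ of $W^{(j)}$ with $|u_j|\le1$,
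\[
\big|\val{u_1,\dots,u_\ell}-\val{u_1^{\le d_1},\dots,u_\ell^{\le d_\ell}}\big|\le\eps .
\]
\end{lemma}

\begin{proof}
Truncate the functions in order. By \eqref{eq:decay}, H\"older's inequality and \eqref{eq:hyp}, step $j$ changes the value by at most
\[
\rho^{d_j}\prod_{k<j}\|u_k^{\le d_k}\|_{2\ell}\le\rho^{d_j}C^{d_1+\dots+d_{j-1}}.
\]
Choose $d_1,d_2,\dots$ in turn so that this is at most $\eps/\ell$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $f$ be a $[0,1]$-valued function of $X=X^{(j)}$, let $d\ge1$ and $\tau\in(0,1]$, and suppose that $I_i(f^{\le d})\le\tau$ for all $i\notin H$. Then there is a $[0,1]$-valued function $\tilde f$ of $W^{(j)}$ with
\[
\EE[\tilde f\mid X_H]=\EE[f\mid X_H],\qquad\|\tilde f^{\le d}-\iota f^{\le d}\|_2\le C^d\tau^{1/8}.
\]
\end{lemma}

\begin{proof}
Let $a=\EE[f\mid X_H]$, and let $\mathcal K$ be the convex set of $[0,1]$-valued functions $\phi$ of $W^{(j)}$ with $\EE[\phi\mid X_H]=a$. Apply the separation theorem to the projection of $\mathcal K$ on the polynomials of degree at most $d$. It then suffices to show that every such polynomial $p$ with $\|p\|_2=1$ satisfies
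\[
\sup_{\phi\in\mathcal K}\EE[\phi p]\ge\EE[p\,\iota f]-C^d\tau^{1/8}.
\]
The best $\phi$ thresholds $p$ at a conditional quantile. So the left side equals $\inf_b\EE[(p-b)_++ab]$, where $b$ ranges over real functions of $X_H$. Fix such a $b$.

Let $B=\{i\notin H:I_i(p)>\tau^{3/4}\}$, so that $|B|\le d\tau^{-3/4}$. Let $p'$ be the average of $p$ over the coordinates in $B$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:d1}
\EE(p-b)_+\ge\EE(p'-b)_+,\qquad
\big|\EE[(p-p')\,\iota f]\big|\le\sqrt{|B|\tau}\le\sqrt d\,\tau^{1/8}.
\end{equation}

For $i\notin H$, let $\mathcal E_i$ be the list of normalized Hermite polynomials of $G_i^{(j)}$ of degrees $1,\dots,d$. Then $p'$ is multilinear in these lists, with coefficients depending on $X_H$. Form $\mathcal E_i'$ by replacing the entries of degree one with $\xi_i^{(j)}$ and keeping the others. Both lists are centered and orthonormal. Let $p''$ be $p'$ evaluated on the lists $\mathcal E_i'$.

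Put $\psi(t)=\frac12(t+\sqrt{t^2+\tau^{1/4}})$. Then $0\le\psi(t)-t_+\le\tau^{1/8}$ and $|\psi'''|\le2\tau^{-1/4}$. In $\EE\psi(p'-b)$, exchange $\mathcal E_i$ for $\mathcal E_i'$ one $i$ at a time. At step $i$ the argument of $\psi$ is $U+V$, where $U$ does not involve the $i$th list and $V$ is linear in it. Both before and after the exchange, $V$ has degree at most $d$ and $\|V\|_2^2=I_i(p')\le\tau^{3/4}$. The Taylor terms of order at most two around $U$ have the same expectation before and after. By \eqref{eq:hyp}, the total change is at most
\[
C^d\tau^{-1/4}\sum_{i\notin H}I_i(p')^{3/2}\le C^d\,d\,\tau^{1/8}.
\]
Therefore
\[
\EE(p'-b)_++C^d\tau^{1/8}\ge\EE(p''-b)_+\ge\EE[f\,(p''-b)]=\EE[p'\,\iota f]-\EE[ab].
\]
Combining this with \eqref{eq:d1} completes the proof.
\end{proof}

\begin{proposition}\label{prop:inv}
For every $F$ and every $\eps\in(0,1/2]$, there are a set $H$ with $|H|\le\eps^{-C}$ and a hybrid tuple $\tilde F$ such that
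\[
|\val F-\val{\tilde F}|\le\eps/2,\qquad
\EE[\tilde f_j\mid X_H^{(j)}]=\EE[f_j\mid X^{(j)}_H]\quad\text{for all }j.
\]
If all influences of all the $f_j$ are at most $\eps^C$, one can take $H=\emptyset$.
\end{proposition}

\begin{proof}
Take $d_1,\dots,d_\ell$ from Lemma~\ref{lem:trunc} with error $\eps/6$, and put $d=d_\ell$ and $P_j=f_j^{\le d_j}$. Let $H=\{i:\max_jI_i(P_j)>\tau\}$, so that $|H|\le\ell d/\tau$. Let $\tilde f_j$ be given by Lemma~\ref{lem:dual} with degree $d_j$.

In $\EE\prod_jP_j$, exchange the columns $\xi_i$, $i\notin H$, for the columns $G_i$ one at a time. At step $i$ write $P_j=U_j+V_j$, where $V_j$ is the part that is linear in column $i$, and expand the product. Terms with at most two factors $V_j$ keep their expectation. By H\"older's inequality and \eqref{eq:hyp}, the other terms contribute at most $C^d\max_jI_i(P_j)^{3/2}$. The total change is at most $C^d\ell d\sqrt\tau$.

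The same two inequalities show that replacing each $\iota P_j$ by $\tilde f_j^{\le d_j}$ costs at most $C^d\tau^{1/8}$. Applying Lemma~\ref{lem:trunc} to both $F$ and $\tilde F$ gives $|\val F-\val{\tilde F}|\le\eps/3+C^d\tau^{1/8}$. Since $d=O(\log(1/\eps))$, we may take $\tau$ to be a fixed power of $\eps$.
\end{proof}

\subsection{Revealing All Entries but One}

For $i\in H$, choose $J_i\in[\ell]$ uniformly and independently of everything else. Define
\[
Z=\big(J_i,\,X_i^{(-J_i)}\big)_{i\in H},\qquad\theta=1-\frac{1-\rho^2}{\ell}<1 .
\]
Given $Z$, the columns are independent and each has only one unknown entry. Hence $X_H^{(1)},\dots,X_H^{(\ell)}$ are conditionally independent. For a hybrid tuple $\tilde F$, define the Gaussian tuple $g^Z$ by $g_j^Z(y)=\EE[\tilde f_j(X_H^{(j)},y)\mid Z]$, adding an unused Gaussian coordinate if $H=[n]$. Then
\begin{equation}\label{eq:cond}
\val{\tilde F}=\EE\val{g^Z}.
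\end{equation}

\begin{lemma}\label{lem:Z}
Fix $j$ and write $X=X_H^{(j)}$.
\begin{itemize}
\item[(i)] Every function $a$ of $X$ satisfies $\Var\EE[a\mid Z]\le\sum_{S\ne\emptyset}\theta^{|S|}\|a_S\|_2^2$.
\item[(ii)] Let $f^x=\tilde f_j(x,\cdot)$ and $\bar g_j=\EE f^X$. With norms taken in the Gaussian variables,
\[
\EE\|f^X-\bar g_j\|_1^2\le C\,\EE\|f^X-g_j^Z\|_1^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $|H|=1$ and $\EE a=0$, then
\[
\|\EE[a\mid Z]\|_2^2=\tfrac{\ell-1}{\ell}\|a\|_2^2+\tfrac1\ell\|\EE[a\mid X_H^{(-j)}]\|_2^2\le\theta\|a\|_2^2 .
\]
In general, $a\mapsto\EE[\EE[a\mid Z]\mid X]$ is a tensor power of the operator for one coordinate. This proves (i).

For (ii), let $X'$ be a conditionally independent copy of $X$ given $Z$, and let $X''$ be an independent copy. By (i), every real function $u$ satisfies
\begin{equation}\label{eq:poinc}
\EE(u(X)-u(X'))^2\ge2(1-\theta)\Var u=(1-\theta)\EE(u(X)-u(X''))^2 .
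\end{equation}
Put $\nu(x)=\|f^x-\bar g_j\|_1$ and $Q=\EE\|f^X-f^{X'}\|_1^2$. Taking $u=\nu$ in \eqref{eq:poinc} gives $\Var\nu\le CQ$. Now take $u(x)=1\{f^x(y)>t\}$, and integrate over $t\in[0,1]$ and Gaussian $y$. This gives the middle inequality in
\[
\EE\nu\le\EE\|f^X-f^{X''}\|_1\le C\,\EE\|f^X-f^{X'}\|_1\le C\sqrt Q .
\]
Hence $\EE\nu^2\le CQ$. Finally, $Q\le4\EE\|f^X-g_j^Z\|_1^2$ by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $H$ and $\tilde F$ from Proposition~\ref{prop:inv}. Part (c) is immediate. Let $a_j=\EE[f_j\mid X_H^{(j)}]=\sum_{S\subseteq H}f_{j,S}$. Conditioning on all the columns in $H$ and using \eqref{eq:lip}, we get
\[
\val{\tilde F}\le\EE\,\Gamma(a_1,\dots,a_\ell)\le\Gamma(\mu)+\sum_j\EE|a_j-\mu_j| .
\]
This proves (a). Conditioning on $Z$ instead, \eqref{eq:cond}, \eqref{eq:lip} and Lemma~\ref{lem:Z}(i) give, for any $s\ge1$,
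\[
\val{\tilde F}\le\Gamma(\mu)+\sum_j\big(\Var\EE[a_j\mid Z]\big)^{1/2}
\le\Gamma(\mu)+\ell\big(\theta^s+(|H|+1)^s\delta_s(F)^2\big)^{1/2}.
\]
Choosing $s=O(\log(1/\eps))$ with $\theta^s\le\eps^2/8\ell^2$ proves (b).
\end{proof}

\section{Nearly Optimal Gaussian Tuples}\label{sec:gauss}

In this section no index is isolated, and $\mu\in[m,1-m]^\ell$ with $m\le1/2$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le m^{-C}B$. No estimate depends on the dimension $N$.

\subsection{The Cost of Private Randomness}

Let $g$ be a Gaussian tuple with means $\mu$, and let $\Delta=\Gamma(\mu)-\val g$. Put
\[
p(y)=\EE\Big[\prod_{k\ge2}g_k(G^{(k)})\ \Big|\ G^{(1)}=y\Big],\qquad\lambda=p^*(\mu_1).
\]
Let $\phi^a$ maximize $\EE[\phi^ap]$ among $[0,1]$-valued functions of mean $a$, and let $\phi=\phi^{\mu_1}$. Then $\phi=1$ where $p>\lambda$, and $\phi=0$ where $p<\lambda$. Also $\val g\le\EE[\phi p]\le\Gamma(\mu)$.

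By (G2), $p$ is $C$-Lipschitz. By (G3), $p^*$ is then $K_1$-Lipschitz on $[m/2,1-m/2]$, where $K_1=C/m$. Hence
\begin{equation}\label{eq:smooth}
\EE[(\phi^a-\phi)(p-\lambda)]=\int_{\mu_1}^a(p^*-\lambda)\ge-K_1(a-\mu_1)^2\qquad\text{for }|a-\mu_1|\le m/2 .
\end{equation}

The next lemma says that player $1$ is rarely close to indifferent. If she often were, she could gain by coordinating with a correlated player.

\begin{lemma}\label{lem:anti}
For all $t\ge0$, we have $\PP[|p-\lambda|\le t]\lesssim t+\sqrt\Delta$.
\end{lemma}

\begin{proof}
Let $L=\{|p-\lambda|\le t\}$ and $\beta=\PP[L]$. We may assume $\beta>0$.

\emph{Step 1: choosing a partner.} Let $\mathcal N=\{k\ge2:\Sigma_{1k}\ne0\}$, which is not empty. The product $R=\prod_{k\notin\mathcal N\cup\{1\}}g_k$ is independent of $G^{(1)}$. Put $M=\EE R$ and $\gamma_k=\EE[g_k\mid G^{(1)}]$. For each $k'\in\mathcal N$,
\[
\EE[R(1-g_{k'})\mid G^{(1)}]\le M-p\le\sum_{k\in\mathcal N}(1-\gamma_k).
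\]
By (G1),
\[
\lambda\ge\EE[(1-\phi)p]\gtrsim1,\qquad
M-\lambda\ge\EE[\phi(M-p)]\ge\EE[\phi R(1-g_{k'})]\gtrsim1 .
\]
So $2t_0\le\lambda\le M-2t_0$ for some $t_0\gtrsim1$. The lemma is trivial for $t>t_0$, so assume $t\le t_0$.

On $L$ we have $\gamma_k\ge p\ge t_0$ for all $k\ge2$, and $\sum_{k\in\mathcal N}(1-\gamma_k)\ge t_0$. After relabeling the players, $2\in\mathcal N$ and $1-\gamma_2\ge t_0/\ell$ on a subset of $L$ of measure at least $\beta/\ell$.

Let $u=\EE[g_2\mid G^{(-2)}]$ and $\Pi=\prod_{k\ge3}g_k$. Let $G^*$ be a conditionally independent copy of $G^{(2)}$ given $G^{(-2)}$. Given $G^{(1)}$, the vectors $G^*,G^{(2)},\dots,G^{(\ell)}$ are jointly Gaussian and non-degenerate. By (G1),
\[
\EE[u(1-u)\Pi\mid G^{(1)}]=\EE[(1-g_2(G^*))\,g_2(G^{(2)})\,\Pi\mid G^{(1)}]\ge\Big((1-\gamma_2)\prod_{k\ge2}\gamma_k\Big)^C .
\]
Consequently $\EE[1_L\,u(1-u)\Pi]\ge c_1\beta$ for some $c_1\gtrsim1$.

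\emph{Step 2: smoothing the partner.} For $\eta\in(0,1)$, put
\[
h=T_{\sqrt{1-\eta^2}}\,g_2,\qquad\psi=h(1-h),\qquad\tilde u=\EE[h\mid G^{(-2)}].
\]
By \eqref{eq:decay},
\begin{equation}\label{eq:cheap}
\|\tilde u-u\|_2\le\sup_{s\geq 0}\rho^ss\eta^2\le C\eta^2 .
\end{equation}
Let $w=3h^2-2h^3$. Then $|w-h|\le\psi$, and $|\nabla w|\le6\psi/\eta$ by (G2). Write $\EE'$ for expectation given $G^{(-2)}$. The conditional covariance of $G^{(2)}$ is at most $I$, so (G3) gives
\[
\tilde u(1-\tilde u)=\EE'\psi+\EE'(h-\tilde u)^2\le\EE'\psi+\EE'|h-\tilde u|\le3\EE'\psi+\EE'|w-\EE'w|\le\frac{15}\eta\EE'\psi .
\]
With Step 1 and \eqref{eq:cheap}, this yields
\begin{equation}\label{eq:layer}
\EE[1_L\,\psi\,\Pi]\ge\frac\eta{15}(c_1\beta-C\eta^2).
\end{equation}

\emph{Step 3: a competing tuple.} Let $\kappa\in(0,1)$ be the largest singular value of $\Sigma_{12}$. Two new coordinates provide independent pairs $(Y_1,Y_2)$ and $(Y_1',Y_2')$ of standard Gaussians with correlation $\kappa$, where player $j\in\{1,2\}$ sees $Y_j$ and $Y_j'$.

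For $b\in(0,m/2]$, choose $T>0$ so that $B=\{Y_2>\kappa T\}$ has probability $b$. Let $A=\{Y_1>T\}$ and $s=\PP[A]$. Then $\PP[A\cap B]\ge s/2$, and the usual tail estimates give $b^C\le s\le b$. Define
\[
g_1'=\begin{cases}1\{Y_1'>0\}&\text{on }A\cap L,\\ \phi&\text{on }A\setminus L,\\ \phi^a&\text{off }A,\end{cases}
\qquad\qquad
g_2'=\begin{cases}h+\psi\sgn Y_2'&\text{on }B,\\ g_2&\text{off }B.\end{cases}
\]
Both functions take values in $[0,1]$, and $\EE g_2'=\mu_2$. Choose $a$ so that $\EE g_1'=\mu_1$. Then $|a-\mu_1|\le\frac{s\beta}{2(1-s)}\le s\beta\le m/2$. Now
\[
\Gamma(\mu)\ge\EE[g_1'g_2'\Pi]=\EE[g_1'p]+\EE[g_1'1_B(\tilde u-u)\Pi]+\PP[A\cap B]\,\frac{\arcsin\kappa}\pi\,\EE[1_L\psi\Pi].
\]
The first term equals $\EE[\phi p]+\EE[(g_1'-\phi)(p-\lambda)]$. By \eqref{eq:smooth}, it is at least $\val g-K_1s^2\beta^2-s\beta t$. The second term is at least $-Cb\eta^2$ by \eqref{eq:cheap}. For the third term use \eqref{eq:layer} and $s\eta^3\le b\eta^2$. We obtain
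\[
\Delta\ge c_2s\beta\eta-C_2b\eta^2-K_1s^2\beta^2-s\beta t .
\]
Here $1\ge c_2\gtrsim1$ and $1\le C_2=O(1)$, and neither depends on $b$ or $\eta$. Choose
\[
b=\min\Big(\frac m2,\ \frac{c_2^2}{4C_2(K_1+1)}\Big),\qquad\eta=\frac{c_2s\beta}{2C_2b}\le\frac12 .
\]
Then $\Delta\ge(s\beta)^2-s\beta t$, so $s\beta\le t+\sqrt\Delta$. Since $s\ge b^C\gtrsim1$, the lemma follows.
\end{proof}

A \emph{randomization} of a Gaussian tuple $g$ is a representation $g_j=\EE_\omega f_j^\omega$ of each $g_j$ as a finite mixture of $[0,1]$-valued functions. Its \emph{spread} is
\[
V=\sum_j\EE_\omega\|f_j^\omega-g_j\|_1^2\le\ell .
\]

\begin{lemma}\label{lem:gain}
There is a $c_0\in(0,1]$ with $c_0\gtrsim1$ such that $\val g+c_0V\le\Gamma(\mu)$ for every Gaussian tuple $g$ with means $\mu$ and every randomization of $g$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the term $j=1$ of $V$. Let $K\lesssim1$ be the implied factor in Lemma~\ref{lem:anti}. Let $f$ be $[0,1]$-valued and put $e=\|\phi-f\|_1$. For every $t\ge0$,
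\[
\EE[(\phi-f)(p-\lambda)]=\EE\big[|\phi-f|\,|p-\lambda|\big]\ge t\big(e-Kt-K\sqrt\Delta\big).
\]
If $e\ge4K\sqrt\Delta$, then $t=e/4K$ makes the right side at least $e^2/8K$. So in all cases
\[
e^2\le16K^2\Delta+8K\,\EE[(\phi-f)(p-\lambda)].
\]
Average this over $f=f_1^\omega$. Since $\EE[(\phi-g_1)(p-\lambda)]=\EE[\phi p]-\val g\le\Delta$, we get $\EE_\omega\|f_1^\omega-\phi\|_1^2\lesssim\Delta$. By convexity, $\|g_1-\phi\|_1^2\lesssim\Delta$ as well. The triangle inequality completes the proof.
\end{proof}

\subsection{Correcting the Means}

We need Lemma~\ref{lem:gain} for tuples whose means are only close to $\mu$. The error in \eqref{eq:lip} is of first order, which is too large. We replace it by a linear term, which will average to zero, and a term of second order.

\begin{proposition}\label{prop:means}
There is a $K\lesssim1$ with the following property. For every Gaussian tuple $\bar g$ with means $\mu$, there is a $\Lambda\in\bbR^\ell$ such that
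\begin{equation}\label{eq:means}
\val g+K^{-1}V\le\Gamma(\mu)+\Lambda\cdot(a-\mu)+KeD
\end{equation}
for every Gaussian tuple $g$ on the same space and every randomization of $g$. Here $V$ is the spread, $a_j=\EE g_j$, $e=\sum_j|a_j-\mu_j|$, and $D=\sum_j\|g_j-\bar g_j\|_1$.
\end{proposition}

\begin{proof}
Note that $e\le D$.

\emph{Step 1: reductions.} We can restore the mean of $g_j$ to $\mu_j$ by mixing all the $f_j^\omega$ with the constant $0$ or $1$, with weight at most $|a_j-\mu_j|/m$. This changes $\val g$ by at most $e$, and $V$ by at most $2e/m$. Lemma~\ref{lem:gain} then gives
\[
\val g+c_0V\le\Gamma(\mu)+3e/m .
\]
If $|\Lambda|\lesssim1$ and $D_0\gtrsim1$, this implies \eqref{eq:means} for $D\ge D_0$. So it suffices to find such $\Lambda$ and $D_0$ for which \eqref{eq:means} holds when $D\le D_0$.

Let $\Delta_0=c_0m/4$. If $\val{\bar g}\le\Gamma(\mu)-\Delta_0$, take $\Lambda=0$ and $D_0=\Delta_0/2$. Then $D\le D_0$ implies $\val g\le\Gamma(\mu)-\Delta_0/2$, which is enough because $V\le\ell$.

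Assume from now on that $\val{\bar g}>\Gamma(\mu)-\Delta_0$. Put
\[
z_j=T_\rho\bar g_j-\mu_j,\qquad\sigma_j=\EE[\bar g_jz_j]=\sum_{s\ge1}\rho^s\|\bar g_j^{=s}\|_2^2 .
\]
By \eqref{eq:decay}, replacing $\bar g_j$ by the constant $\mu_j$ changes $\val{\bar g}$ by at most $\sqrt{\sigma_j}$. This constant is a mixture of $0$ and $1$ with spread $\mu_j(1-\mu_j)\ge m/2$. By Lemma~\ref{lem:gain}, the new value is at most $\Gamma(\mu)-2\Delta_0$. Hence $\sigma_j\ge\Delta_0^2$ for all $j$.

\emph{Step 2: a deformation.} Define the vector field
\[
w_j=\int_0^\rho\nabla T_s\bar g_j\,\frac{ds}s .
\]
Gaussian integration by parts and Bessel's inequality give the pointwise bounds
\[
|\nabla T_s\bar g_j|\le\frac s{\sqrt{1-s^2}},\qquad\|\nabla^2T_s\bar g_j\|_{HS}\le\frac{\sqrt2\,s^2}{1-s^2},
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. So $|w_j|\le C$ and $\|\nabla w_j\|_{HS}\le C$ everywhere. Since $s\,\partial_sT_su=x\cdot\nabla T_su-\dv\nabla T_su$, we also have $x\cdot w_j-\dv w_j=z_j$.

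Let $t_*>0$ be a small constant depending only on $\cP$. For $|t|\le t_*$, the map $\Theta_{j,t}(x)=x+tw_j(x)$ is a diffeomorphism with Jacobian determinant $\exp(t\dv w_j+O(t^2))$. Changing variables, for bounded $u$,
\begin{equation}\label{eq:marg}
\EE[u\circ\Theta_{j,t}^{-1}]=\EE\big[u\exp(-tz_j+O(t^2))\big].
\end{equation}
For $\mathbf t\in[-t_*,t_*]^\ell$, let $g^{\mathbf t}_j=g_j\circ\Theta_{j,t_j}^{-1}$. The same change of variables in the joint density gives $\val{g^{\mathbf t}}=\EE[R_{\mathbf t}\prod_kg_k]$, where
\[
R_{\mathbf t}=\exp\Big(-\sum_jt_j\zeta_j+O(|\mathbf t|^2)\Big),\qquad
\zeta_j=(\Sigma^{-1}G)^{(j)}\cdot w_j(G^{(j)})-\dv w_j(G^{(j)}).
\]
Here $\Sigma^{-1}$ acts on each column of $G$, and all the error terms are bounded pointwise.

We claim that
\begin{equation}\label{eq:score}
\EE\big[|\zeta_j|\ \big|\ G^{(k)}\big]\le C\qquad\text{for all }j,k .
\end{equation}
The vector $U_j=(\Sigma^{-1}G)^{(j)}-G^{(j)}$ has covariance at most $CI$. It is uncorrelated with $G^{(j)}$, hence independent of it. Since $\zeta_j=z_j+U_j\cdot w_j$, the conditional law of $\zeta_j$ given $G^{(j)}$ is Gaussian with bounded mean and variance. This proves \eqref{eq:score} for $k=j$, and it shows that $\zeta_j$ has bounded exponential moments. Next, if $t_j$ is the only non-zero entry of $\mathbf t$, changing variables in $G^{(j)}$ alone shows that $\EE[R_{\mathbf t}\mid G^{(-j)}]=1$. Taking $t_j=\pm t_*$ gives $\EE[\exp(t_*|\zeta_j|)\mid G^{(-j)}]\le C$. This proves \eqref{eq:score} for $k\ne j$.

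Put $\nu_j=\EE[\zeta_j\prod_k\bar g_k]=O(1)$. By \eqref{eq:score} and the bound $|\prod_kg_k-\prod_k\bar g_k|\le\sum_k|g_k-\bar g_k|$, we have $\EE[\zeta_j\prod_kg_k]=\nu_j+O(D)$. Since $|z_j|\le1$, we also have $\EE[g_jz_j]=\sigma_j+O(D)$. Expanding the exponentials,
\begin{align}
\val{g^{\mathbf t}}&=\val g-\sum_jt_j\nu_j+O(|\mathbf t|D+|\mathbf t|^2),\label{eq:v}\\
\EE g_j^{\mathbf t}&=a_j-t_j\sigma_j+O(|t_j|D+t_j^2).\label{eq:m}
\end{align}

\emph{Step 3: choosing $\mathbf t$.} Let $D_0$ be a sufficiently small constant multiple of $\Delta_0^4$, and suppose $D\le D_0$. For $|t_j|\le2|a_j-\mu_j|/\sigma_j$ we then have $|t_j|\le t_*$, and the error term in \eqref{eq:m} is at most $|t_j|\sigma_j/2$. By continuity, some $t_j$ in this range gives $\EE g_j^{\mathbf t}=\mu_j$.

For this choice, $|\mathbf t|\lesssim e\le D$, and \eqref{eq:m} gives $|t_j-(a_j-\mu_j)/\sigma_j|\lesssim eD$. Let $\Lambda_j=\nu_j/\sigma_j$. This depends only on $\bar g$, and $|\Lambda|\lesssim1$. By \eqref{eq:v},
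\[
\big|\val{g^{\mathbf t}}-\val g+\Lambda\cdot(a-\mu)\big|\lesssim eD .
\]
The functions $f_j^\omega\circ\Theta_{j,t_j}^{-1}$ form a randomization of $g^{\mathbf t}$. Its spread is at least $V/4$, by \eqref{eq:marg} and the smallness of $t_*$. Lemma~\ref{lem:gain} gives $\val{g^{\mathbf t}}+c_0V/4\le\Gamma(\mu)$, and \eqref{eq:means} follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{The Case of No Isolated Index}

The following inequality has no additive error, and its constants do not depend on $|H|$.

\begin{theorem}\label{thm:hybrid}
Suppose that no index is isolated, and let $m\in(0,1/2]$. There is a $K$ with $1\le K\le m^{-C}$ such that every hybrid tuple $\tilde F$ with means $\mu\in[m,1-m]^\ell$ satisfies
\[
\val{\tilde F}\le\Gamma(\mu)+\sum_j\sum_{\emptyset\ne S\subseteq H}\big(K\theta^{|S|}-K^{-1}\big)\|a_{j,S}\|_2^2,
\qquad\text{where }a_j=\EE[\tilde f_j\mid X_H^{(j)}].
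\]
\end{theorem}

\begin{proof}
Let $\bar g=\EE g^Z$, which has means $\mu$. The tuple $g^Z$ has means $\EE[a_j\mid Z]$. It has a randomization given by the functions $\tilde f_j(x,\cdot)$, with $x$ distributed as $X_H^{(j)}$ given $Z$. Apply Proposition~\ref{prop:means} to $g^Z$, with constant $K_0$ say, and average over $Z$. The linear term vanishes, so by \eqref{eq:cond},
\[
\val{\tilde F}+K_0^{-1}\EE V\le\Gamma(\mu)+K_0\EE[eD].
\]
Put
\[
v=\sum_j\EE\|\tilde f_j(X_H^{(j)},\cdot)-\bar g_j\|_1^2,\qquad v'=\sum_j\Var\EE[a_j\mid Z].
\]
Lemma~\ref{lem:Z}(ii) gives $\EE V\ge v/C$. By convexity, $\EE D^2\le\ell v$ and $\EE e^2\le\ell v'$. Therefore, for a suitable $K\le m^{-C}$,
\[
\val{\tilde F}-\Gamma(\mu)\le\ell K_0\sqrt{vv'}-\frac v{CK_0}\le Kv'-K^{-1}v .
\]
To finish, use $v\ge\sum_j\Var a_j$ and bound $v'$ by Lemma~\ref{lem:Z}(i).
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
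Take $H$ and $\tilde F$ from Proposition~\ref{prop:inv}, so that $a_{j,S}=f_{j,S}$ for $S\subseteq H$. Choose an integer $s=O(\log(1/m))$ with $\theta^s\le K^{-2}$. In Theorem~\ref{thm:hybrid}, the terms with $|S|>s$ are non-positive. Hence
\[
\val F\le\Gamma(\mu)+\eps/2+K\ell\,(|H|+1)^s\,\delta_s(F)^2 .
\]
Since $|H|\le\eps^{-C}$, the factor $K\ell(|H|+1)^s$ is at most $\eps^{-O(\log(1/m))}$. So the last term is at most $\eps/2$ once the constant in the theorem is large enough.
\end{proof}

\subsection{The General Case}

\begin{lemma}\label{lem:isolated}
Suppose that index $1$ is isolated, and let $\eps\in(0,1/2]$. Then, for some $d\le C\log(1/\eps)$,
\[
\big|\val F-\val{\mu_1,f_2,\dots,f_\ell}\big|\le\eps+\eps^{-C}\delta_d(F).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:trunc} to $(f_1-\mu_1,f_2,\dots,f_\ell)$, with $H=[n]$. Put $d=d_\ell$ and $P_k=f_k^{\le d_k}$. It suffices to prove that
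\begin{equation}\label{eq:iso}
\sum_{0<|S|\le d_1}\Big|\EE\Big[f_{1,S}\prod_{k\ge2}P_k\Big]\Big|\le C^d\delta_d(F).
\end{equation}
Define $w_k(T)\ge0$ by $w_k(T)^2=\sum_{U\supseteq T}\|(P_k)_U\|_2^2$. Then $w_k(T)=0$ for $|T|>d$, and $\sum_Tw_k(T)^2\le2^d$.

Fix $S$ and write $P_k=\sum_{T\subseteq S}P_k^{T}$, where $P_k^T=\sum_{U\cap S=T}(P_k)_U$. Consider a term $\EE[f_{1,S}\prod_kP_k^{T_k}]$. If some $i\in S$ lies in at most one $T_k$, the term is zero. This is because $f_{1,S}$ has mean zero in $X_i^{(1)}$, which is independent of each single $X_i^{(k)}$. Any other term is at most $C^d\delta_d(F)\prod_kw_k(T_k)$ in absolute value, by H\"older's inequality and \eqref{eq:hyp}.

In the surviving terms $S=\bigcup_kT_k$. So it remains to sum $\prod_kw_k(T_k)$ over the families $(T_k)$ in which no element is covered exactly once. Such a family is determined by the cells $S_B$ of its Venn diagram, indexed by the sets $B\subseteq\{2,\dots,\ell\}$ with $|B|\ge2$. Let $u_k((S_B)_{B\ni k})$ equal $w_k(\bigcup_{B\ni k}S_B)$ if these cells are disjoint, and $0$ otherwise. The sum of the squares of the values of $u_k$ is at most $2^{\ell d}2^d$.

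Each variable $S_B$ occurs in at least two of the $u_k$. Summing over one variable at a time and applying the Cauchy--Schwarz inequality, as in Finner's inequality~\cite{Fin}, gives
\[
\sum_{(S_B)}\prod_ku_k\le\prod_k\Big(\sum u_k^2\Big)^{1/2}\le C^d .
\]
This proves \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:main}]
If $m\le\eps$, the statement follows from Theorem~\ref{thm:uniform}(b). Suppose $m>\eps$, and let $\mathcal I$ be the set of isolated indices. Apply Lemma~\ref{lem:isolated}, with $\eps/4\ell$ in place of $\eps$, to each $j\in\mathcal I$ in turn. This replaces these $f_j$ by the constants $\mu_j$, at a total cost of at most $\eps/2$.

If $\mathcal I=[\ell]$ we are done, since $\prod_j\mu_j\le\Gamma(\mu)$. Otherwise, let $\cP'$ be the marginal of $\cP$ on the remaining indices, and define $F',\mu',\Gamma'$ accordingly. Then $\rho(\cP')\le\rho(\cP)$, and $\cP'$ has no isolated index. Since $\log(1/m)\le\log(1/\eps)$, the second statement applies and gives $\val{F'}\le\Gamma'(\mu')+\eps/2$. Finally, using constant functions on $\mathcal I$ shows that $\Gamma'(\mu')\prod_{j\in\mathcal I}\mu_j\le\Gamma(\mu)$.
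\end{proof}

\section{Majority is Stablest and the Arrow--Kalai Theorem}\label{sec:arrow}

For two correlated bits no index is isolated, so only boundedly many levels matter.

\begin{corollary}\label{cor:mist}
For $\varrho\in(0,1)$ and $m\in(0,1/2]$, there are $r$ and $c>0$ with the following property. Let $x,y$ be $\varrho$-correlated uniform points of $\{-1,1\}^n$, and let $f,g:\{-1,1\}^n\to[0,1]$ have means in $[m,1-m]$. Then
\[
\EE[f(x)g(y)]\le\PP\big[Y\le\Phi^{-1}(\EE f),\ Y'\le\Phi^{-1}(\EE g)\big]+2\,\delta_r(f,g)^c ,
\]
where $Y,Y'$ are standard Gaussians with correlation $\varrho$.
\end{corollary}

\begin{proof}
By Borell's theorem~\cite{Bor85}, the probability on the right equals $\Gamma(\EE f,\EE g)$. Take $r=C\log(1/m)$ from Theorem~\ref{thm:main} and put $c=1/r$. The theorem applies to every $\eps\in(0,1/2]$ with $\eps\ge\delta_r(f,g)^c$. If there is no such $\eps$, the claim is trivial.
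\end{proof}

In Kalai's model~\cite{Kal} of an election with three candidates, the triples $(x_i,y_i,z_i)$ are independent and uniform on $\{-1,1\}^3\setminus\{\pm(1,1,1)\}$. Three functions decide the pairwise contests, and the outcome is cyclic when their values agree.

\begin{corollary}
There are absolute constants $r$ and $c>0$ such that all $f,g,h:\{-1,1\}^n\to\{0,1\}$ of mean $1/2$ satisfy
\[
\PP[f(x)=g(y)=h(z)]\ge\frac14-\frac3{2\pi}\arcsin\frac13-6\,\delta_r(f,g,h)^c .
\]
\end{corollary}

\begin{proof}
The probability equals $\EE[f(x)g(y)]+\EE[g(y)h(z)]+\EE[h(z)f(x)]-\frac12$. The vectors $x$ and $-y$ are $\frac13$-correlated. Applying Corollary~\ref{cor:mist} to $f$ and $u\mapsto1-g(-u)$ gives
\[
\tfrac12-\EE[f(x)g(y)]\le\tfrac14+\tfrac1{2\pi}\arcsin\tfrac13+2\,\delta_r(f,g)^c .
\]
The other two pairs are treated in the same way.
\end{proof}

The constant $\frac14-\frac3{2\pi}\arcsin\frac13$ is the limiting probability of a cycle under majority. So if a balanced rule beats majority by $\eps$, then one of its three functions has correlation at least $\eps^{O(1)}$ with the parity of a non-empty set of at most $r$ voters, where $r$ is an absolute constant.

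\end{document}
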